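\documentclass{amsart}

\numberwithin{equation}{section}

\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Elliptic summations and Liouville's theorem]
{Elliptic summation formulae from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elliptic hypergeometric series, quadratic summations,
Liouville's theorem}

\subjclass[2020]{33D15, 33E05}

\begin{abstract}
Four quadratic summations for elliptic hypergeometric series, due to
Warnaar, are proved by showing that the quotient of the two sides is a
constant elliptic function. The proofs use no earlier summation or
transformation formula, no matrix inversion, no induction and no addition
formula for theta functions.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic hypergeometric series were introduced by Frenkel and Turaev
\cite{FT97}; see \cite[Chapter 11]{GR04} and \cite{Rosengren16} for
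surveys. For $0<|p|<1$ put
\begin{equation*}
\theta(x;p)=\prod_{i\geq 0}(1-xp^i)(1-p^{i+1}/x),\qquad
(x;q,p)_k=\prod_{i=0}^{k-1}\theta(xq^i;p),
\end{equation*}
and let $(x_1,\dots,x_m;q,p)_k$ stand for the product of the
$(x_i;q,p)_k$. The series considered in this note are
\begin{multline}\label{V}
{_{r+1}V_r}(a_1;a_6,\dots,a_{r+1};q,p)\\
=\sum_{k=0}^{n}\frac{\theta(a_1q^{2k};p)}{\theta(a_1;p)}
\frac{(a_1,a_6,\dots,a_{r+1};q,p)_k}
{(q,a_1q/a_6,\dots,a_1q/a_{r+1};q,p)_k}\,q^k,
\end{multline}
where $n$ is a nonnegative integer, $a_{r+1}=q^{-n}$, $r$ is odd, and the
parameters obey the balancing condition
\begin{equation}\label{bal}
a_6\cdots a_{r+1}\,q=(a_1q)^{(r-5)/2}.
\end{equation}

Frenkel and Turaev summed the general ${_{10}V_9}$. Four further
evaluations were found by Warnaar
\cite[Equations (1.3), (1.4), (1.10) and (1.15)]{W05}. The first is the
bibasic sum
\begin{multline}\label{S1}
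\sum_{k=0}^n \frac{\theta(a^2q^{4k};p^2)}{\theta(a^2;p^2)}
\frac{(a^2,b/q;q^2,p^2)_k}{(q^2,a^2q^3/b;q^2,p^2)_k}
\frac{(aq^n/b,q^{-n};q,p)_k}{(bq^{1-n},aq^{n+1};q,p)_k}\,q^{2k}\\
=\frac{\theta(-aq^{2n}/b;p)}{\theta(-a/b;p)}
\frac{(-a/b,aq;q,p)_n}{(-q,1/b;q,p)_n}
\frac{(1/bq;q^2,p^2)_n}{(a^2q^3/b;q^2,p^2)_n}\,q^n,
\end{multline}
whose $p\to0$ limit is due to Nassrallah and Rahman \cite{NR81}.
The second, which is the central result of \cite{W05}, is
\begin{multline}\label{S2}
{_{12}V_{11}}(ab;b,bq,b/p,bqp,aq^2/b,a^2q^{2n},q^{-2n};q^2,p^2)\\
=\frac{\theta(a;p)}{\theta(aq^{2n};p)}
\frac{(-q,aq/b;q,p)_n}{(a,-b;q,p)_n}
\frac{(abq^2;q^2,p^2)_n}{(a/b;q^2,p^2)_n}\,q^{-n}.
\end{multline}
The other two are
\begin{multline}\label{S3}
{_{12}V_{11}}(ab;b,-b,bp,-b/p,aq/b,a^2q^{n+1},q^{-n};q,p^2)\\
=\begin{cases}\displaystyle
\frac{(q,a^2q^2/b^2;q^2,p^2)_{n/2}}{(a^2q^2,b^2q;q^2,p^2)_{n/2}}
\frac{(abq;q,p^2)_n}{(aq/b;q,p^2)_n} & \text{if $n$ is even},\\[3mm]
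0 & \text{if $n$ is odd},
\end{cases}
\end{multline}
and
\begin{multline}\label{S4}
{_{12}V_{11}}(b;-b,bp,-b/p,c/b,bq/c,q^{n+1},q^{-n};q,p^2)\\
=\frac{(bq,c/b^2;q,p^2)_n}{(q/b,c;q,p^2)_n}
\frac{(cq^{-n};q^2,p^2)_n}{(cq^{-n}/b^2;q^2,p^2)_n}\,(-1/b)^n.
\end{multline}
As shown in \cite{W05}, rescaling one parameter by $p$ and letting
$p\to0$ turns \eqref{S2} into a balanced ${_4\phi_3}$ sum of Berkovich and
Warnaar \cite{BW05}, and turns \eqref{S3} and \eqref{S4} into Andrews'
$q$-Watson and $q$-Whipple sums \cite{Andrews76}.

Warnaar obtains \eqref{S2} and \eqref{S3} as singular limits of two
${_{14}V_{13}}$ transformations \cite{Spiridonov02,W03}, which in turn come
from the Frenkel--Turaev sum by way of elliptic Bailey lemmas. He then
derives \eqref{S1} from \eqref{S2} by an inversion argument, and \eqref{S4}
from \eqref{S3} with the aid of the elliptic Bailey transformation. Other
routes to sums of this kind are summation by parts combined with the
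addition formula for theta functions \cite{CJ08}, and the discretization
of quadratic elliptic beta integrals \cite{LRW20}. Applications of
\eqref{S1}--\eqref{S4} are given in \cite{BK24}.

Below I prove all four identities, in full generality, by looking only at
zeros and poles. The point is to choose the right variable. If $a$ and $b$
vary in \eqref{S2} \emph{with $a/b$ held fixed}, then the only zeros of the
right-hand side are those of $(abq^2;q^2,p^2)_n$. Every balanced series
has the corresponding zeros, because its terms cancel in pairs there. The
same pairing removes those poles of the summand that do not occur on the
right. The quotient of the two sides is therefore constant, and at
$a=-q^{-n}$ the series has a single term. The same argument gives
\eqref{S3}. For \eqref{S4} and \eqref{S1} one further family of zeros has
to be located.

The general tools are not new. The ellipticity of balanced series goes back
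to \cite{FT97,Spiridonov02a}. Cancellation in pairs followed by Liouville's
theorem is a familiar device; see \cite{RR13} for difference operators, and
\cite{IN16} for the analogous divisibility of very-well-poised Jackson
integrals by a theta function. The idea of deducing \eqref{S4} from
\eqref{S3} by taking $c$ to be a power of $q$ is Warnaar's. I am not aware
of an earlier proof of \eqref{S1}--\eqref{S4} along the present lines.

\section{Proofs of \eqref{S1}, \eqref{S2}, \eqref{S3} and \eqref{S4}}

The function $\theta(x;p)$ is holomorphic on $\mathbb{C}^*$, with simple
zeros at $x\in p^{\Z}$ and no others. Its definition gives
\begin{gather}
\theta(xp^m;p)=(-x)^{-m}p^{-\binom m2}\theta(x;p)
\qquad(m\in\Z),\label{per}\\
(x;q,p)_k=(-x)^kq^{\binom k2}(q^{1-k}/x;q,p)_k,\label{refl}\\
\theta(x;p)=\theta(x;p^2)\theta(xp;p^2),\qquad
\theta(x^2;p^2)=\theta(x;p)\theta(-x;p).\label{dup}
\end{gather}
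Call a meromorphic function on $\mathbb{C}^*$ \emph{$p$-elliptic} if it is
invariant under $x\to xp$. By Liouville's theorems, such a function is
constant if it has at most one pole modulo $p$, and it vanishes identically
if it has more zeros than poles modulo $p$. Zeros and poles are counted with
multiplicity.

All four identities are trivial for $n=0$, so let $n\geq1$. Both sides are
meromorphic in $q$ and the parameters. Hence I may assume that
$q^m\notin p^{\Z}$ for all $m\neq0$, and that any parameter held fixed is
generic. Note that then $\theta(-q^m;p)\neq0$ for every $m\in\Z$.

\begin{lemma}
Let $V=T_0+\dots+T_n$ be the series \eqref{V} with $r\geq7$, viewed as a
function of $a_1,a_6,\dots,a_r$ subject to \eqref{bal}.
\begin{enumerate}
\item[(i)] Each $T_k$ is unchanged when $a_1,a_6,\dots,a_r$ are multiplied
by integer powers of $p$ in a way that preserves \eqref{bal}.
\item[(ii)] $V/(a_1q;q,p)_n$ is holomorphic wherever
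$(a_1q/a_6,\dots,a_1q/a_r;q,p)_n\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=2s+3$ and let $x$ run through the $2s$ parameters
$a_1,a_6,\dots,a_{r+1}$. Then
\begin{equation*}
T_k=\frac{\theta(a_1q^{2k};p)}{\theta(a_1;p)}\,q^k
\prod_x\frac{(x;q,p)_k}{(a_1q/x;q,p)_k},\qquad
\prod_x x=a_1^sq^{s-2}.
\end{equation*}

(i) Let $x\to xp^{m_x}$ and write $l=m_{a_1}$, so that $\sum_xm_x=sl$.
By \eqref{per}, the product
$\prod_x\theta(xq^i;p)/\theta(a_1q^{i+1}/x;p)$ is multiplied by
\begin{equation*}
\prod_x(-x)^{-l}q^{-im_x}(a_1q^{i+1})^{l-m_x}p^{(l-1)(l-2m_x)/2}=q^{2l},
\end{equation*}
while $\theta(a_1q^{2k};p)/\theta(a_1;p)$ is multiplied by $q^{-2kl}$.

(ii) Take $a_1,a_6,\dots,a_{r-1}$ as independent variables. In the region
in question
\begin{equation*}
\frac{T_k}{(a_1q;q,p)_n}
=h_k\,\frac{\theta(a_1q^{2k};p)}{(a_1q^k;q,p)_{n+1}}
=h_k\prod_{\substack{j=0\\ j\neq k}}^n\frac1{\theta(a_1q^{j+k};p)}
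\end{equation*}
with $h_k$ holomorphic. So the only singularities are simple poles in
$a_1$ at $a_1q^m\in p^{\Z}$, and the terms with such a pole come in pairs
$T_i,T_j$, where $0\leq i<j\leq n$ and $i+j=m$. The residues cancel if
$T_j/T_i=-1$ there for generic values of the other variables. By (i) it is
enough to check this when $a_1q^{i+j}=1$. With $e=j-i$, equation
\eqref{refl} gives
\begin{equation*}
\frac{T_j}{T_i}
=\frac{\theta(q^e;p)}{\theta(q^{-e};p)}\,q^e
\prod_x\frac{(xq^i;q,p)_e}{(q^{1-j}/x;q,p)_e}
=-q^{2e}\bigl(a_1^sq^{s-2}q^{s(i+j-1)}\bigr)^e=-1.
\end{equation*}
The factors with $x=a_1$ and $x=q^{-n}$ do not vanish, since
$0\leq i<j\leq n$.
\end{proof}

In each proof below, $L$ and $R$ denote the left and right sides of the
identity being proved.

\begin{proof}[Proof of \eqref{S2}]
Fix $a/b$ and regard $L$ and $R$ as functions of $a$. Up to a permutation,
$(a,b)\to(ap,bp)$ multiplies the parameters of the series by powers of
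$p^2$, so $L$ is $p$-elliptic by (i). Up to a nonzero constant, $R$ equals
\begin{equation*}
\frac{(abq^2;q^2,p^2)_n}{D},\qquad\text{where}\quad
D=\theta(aq^{2n};p)\,(aq;q,p)_{n-1}\,(-b;q,p)_n.
\end{equation*}
Numerator and denominator are both multiplied by $(-abq^{n+1})^{-n}$ under
this substitution, so $R$ is $p$-elliptic too.

By \eqref{per} and \eqref{dup} the $k$th term of $L$ is
\begin{equation*}
\frac{\theta(abq^{4k};p^2)}{\theta(ab;p^2)}\,
\frac{(ab,aq^2/b,q^{-2n};q^2,p^2)_k}
{(q^2,bq^{2-2n}/a,abq^{2n+2};q^2,p^2)_k}\,
\frac{(bq^k,aq^n,-aq^n;q,p)_k}{(-b;q,p)_k\,(aq;q,p)_{2k}}
\Bigl(\frac{bq}{a}\Bigr)^k.
\end{equation*}
Multiplication by $D$ clears the denominator of the third fraction. Indeed,
\begin{equation*}
\theta(aq^{2n};p)\,(aq;q,p)_{n-1}\,(aq^n;q,p)_k
=\theta(aq^{2n};p)\,(aq;q,p)_{n+k-1}
\end{equation*}
contains all factors of $(aq;q,p)_{2k}$ for $0\leq k\leq n$. Thus $L/R$ can
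have poles only where $abq^{2m}\in p^{2\Z}$ for some $m\in\Z$. As $a/b$ is
generic, (ii) applies at those points, with base $q^2$ and nome $p^2$. So
$L/R$ has no poles and is constant.

At $a=-q^{-n}$ only the term $k=0$ survives, so $L=1$. By \eqref{refl},
\begin{align*}
R&=\frac{\theta(-q^{-n};p)}{\theta(-q^n;p)}\,
\frac{(-q;q,p)_n}{(-q^{-n};q,p)_n}\,
\frac{(-q^{1-n}/b;q,p)_n}{(-b;q,p)_n}\,
\frac{(-bq^{2-n};q^2,p^2)_n}{(-q^{-n}/b;q^2,p^2)_n}\,q^{-n}\\
&=q^{-n}\cdot q^{\binom{n+1}2}\cdot b^{-n}q^{-\binom n2}\cdot(bq)^n
\cdot q^{-n}=1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{S3}]
Again fix $a/b$. As before, $L$ is a $p$-elliptic function of $a$. Its
$k$th term is
\begin{equation*}
\frac{\theta(abq^{2k};p^2)}{\theta(ab;p^2)}\,
\frac{(ab,aq/b,q^{-n};q,p^2)_k}{(q,bq^{-n}/a,abq^{n+1};q,p^2)_k}\,
\frac{(b^2;q^2,p^2)_k}{(b^2;q,p^2)_k}\,
\frac{(a^2q^{n+1};q,p^2)_k}{(a^2q^2;q^2,p^2)_k}
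\Bigl(-\frac ba\Bigr)^k.
\end{equation*}
Put $N=\lfloor n/2\rfloor$ and $D=(a^2q^2,b^2q;q^2,p^2)_N$. After
cancellation, the third fraction has denominator
$(b^2q;q^2,p^2)_{\lfloor k/2\rfloor}$. In the fourth, each factor
$\theta(a^2q^{2i};p^2)$ of the denominator with $2i>n$ cancels, because
$2i\leq n+k$. So $D$ clears both denominators, and by (ii) the function
$DL/(abq;q,p^2)_n$ is holomorphic on $\mathbb{C}^*$.

Modulo $p$, the function $(abq;q,p^2)_n$ has $2n$ zeros and $D$ has $4N$.
If $n$ is odd then $2n>4N$, so $L$ has more zeros than poles and vanishes.

If $n$ is even, $R$ is a nonzero constant times $(abq;q,p^2)_n/D$.
Numerator and denominator are both multiplied by
$(ab)^{-n}q^{-\binom{n+1}2}$ under $(a,b)\to(ap,bp)$. So $L/R$ is
$p$-elliptic without poles, hence constant. At $a^2=q^{-n-1}$ we have $L=1$
and, by \eqref{refl},
\begin{equation*}
R=\frac{(q,q^{1-n}/b^2;q^2,p^2)_N}{(q^{1-n},b^2q;q^2,p^2)_N}\cdot
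\frac{(bq^{-n}/a;q,p^2)_n}{(aq/b;q,p^2)_n}=b^{-n}\cdot b^n=1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of \eqref{S4}]
Fix $b$ and put $d=b^2q/c$. By (i) and \eqref{per}, $L$ and $R$ are
$p^2$-elliptic in $c$. The function $(c,d;q,p^2)_nL$ is holomorphic in $c$
and symmetric in $c$ and $d$. By \eqref{refl}, $(c,d;q,p^2)_nR$ equals
$(cq^{-n},dq^{-n};q^2,p^2)_n$ up to a factor without zeros or poles. Hence
$L/R$ is constant provided that $(c,d;q,p^2)_nL$ vanishes at
\begin{equation}\label{pts}
c=q^{m+1-n},\qquad m=1,3,\dots,2n-1.
\end{equation}

To see that it does, reverse the order of summation. In the notation of the
Lemma, \eqref{refl} and $\prod_x(a_1q/x^2)=q^4$ give
\begin{equation*}
\frac{T_{n-k}}{T_n}
=\frac{\theta(q^{2k-2n}/a_1;p)}{\theta(q^{-2n}/a_1;p)}\,q^k
\prod_x\frac{(xq^{-n}/a_1;q,p)_k}{(q^{1-n}/x;q,p)_k}.
\end{equation*}
In the present case this says that
\begin{equation*}
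L=T_n\;{_{12}V_{11}}(q^{-2n}/b;-q^{-n},q^{-n}p,-q^{-n}/p,q/b,
cq^{-n}/b^2,q^{1-n}/c,q^{-n};q,p^2),
\end{equation*}
where $(c,d;q,p^2)_nT_n$ is holomorphic in $c$. At the point \eqref{pts},
the new series is that of \eqref{S3} with $(a,b,n)$ replaced by
$(q^{-n}/b,q^{-n},m)$. No denominator vanishes in this specialization,
since $b$ is generic and $(q^{-2n};q,p^2)_k\neq0$ for $k\leq2n$. As $m$ is
odd, the series is zero.

So $L/R$ is constant. At $c=b$ we have $L=1$ and
\begin{equation*}
R=\Bigl(-\frac1b\Bigr)^n\frac{\theta(1/b;p^2)}{\theta(b;p^2)}
\prod_{i=0}^n\frac{\theta(bq^{2i-n};p^2)}{\theta(q^{n-2i}/b;p^2)}=1.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of \eqref{S1}]
Let $\gamma^2=b/q$ and $\sigma^2=-a$. By \eqref{per} and \eqref{dup},
\begin{equation*}
L={_{14}V_{13}}(a;-a,\gamma,-\gamma,\sigma q,-\sigma q,\sigma qp^{-1/2},
-\sigma qp^{1/2},aq^n/b,q^{-n};q,p),
\end{equation*}
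the four parameters with $\sigma$ contributing
$q^k\theta(-aq^{2k};p)/\theta(-a;p)$ to the $k$th term. By (i), $L$ is
invariant under $a\to ap$ and under $b\to bp^2$. By (ii), $L/(aq;q,p)_n$ is
holomorphic at the points with $aq^m\in p^{\Z}$, both when $b$ is generic and
when $b\in-aq^{\Z}$. In the latter case the denominators in (ii) are nonzero
because $\theta(-q^i;p)\neq0$.

I first show that $L=0$ when $b=-aq^j$ with $1\leq j\leq n-1$. Under this
substitution $L$ is a $p^2$-elliptic function of $a$, with $2n$ zeros modulo
$p^2$ coming from $(aq;q,p)_n$. Its poles can only come from the factors
\begin{equation*}
\frac{(-a;q,p)_k}{\theta(-a;p)\,(-aq^{j+1-n};q,p)_k}
=\frac{(-aq^{j+k+1-n};q,p)_{n-j-1}}{(-aq^{j+1-n};q,p)_{n-j}}
\end{equation*}
and
\begin{equation*}
\theta(-aq^{2k};p)\,\frac{(-aq^{j-1};q^2,p^2)_k}{(-aq^{3-j};q^2,p^2)_k}
\end{equation*}
of the $k$th term. The second factor is holomorphic for $j=1$, by
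\eqref{dup}, and for $j\geq2$ it becomes holomorphic on multiplication by
$(-aq^{3-j};q^2,p^2)_{j-2}$. These denominators do not depend on $k$, so $L$
has at most $2(n-j)+j<2n$ poles modulo $p^2$. Hence it vanishes.

Now fix a generic $b$. Up to a nonzero constant, $R$ equals
\begin{equation*}
\frac{\theta(-aq^{2n}/b;p)\,(-aq/b;q,p)_{n-1}\,(aq;q,p)_n}
{(a^2q^3/b;q^2,p^2)_n}.
\end{equation*}
This is $p$-elliptic in $a$, as numerator and denominator are both
multiplied by $(-a^2q^{n+2}/b)^{-n}$ under $a\to ap$. The function
$(a^2q^3/b;q^2,p^2)_nL/(aq;q,p)_n$ is holomorphic on $\mathbb{C}^*$, by (ii)
and inspection of the summand. By the previous paragraph it vanishes at the
zeros of $(-aq/b;q,p)_{n-1}$. So $L/R$ has at most one pole modulo $p$, and
is constant. At $a=bq^{-n}$ we have $L=1$ and, by \eqref{refl},
\begin{align*}
R&=\frac{\theta(-q^n;p)}{\theta(-q^{-n};p)}\,
\frac{(-q^{-n};q,p)_n}{(-q;q,p)_n}\,
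\frac{(bq^{1-n};q,p)_n}{(1/b;q,p)_n}\,
\frac{(1/bq;q^2,p^2)_n}{(bq^{3-2n};q^2,p^2)_n}\,q^n\\
&=q^n\cdot q^{-\binom{n+1}2}\cdot(-b)^nq^{-\binom n2}\cdot
(-b)^{-n}q^{n(n-2)}\cdot q^n=1.\qedhere
\end{align*}
\end{proof}

\end{document}
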